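\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Quantum cohomology and fusion rings]
{The flag varieties whose quantum cohomology is a fusion ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the flag varieties $G/P$, for $G$ simple, whose quantum Schubert
calculus is the fusion rule of a tensor category or supercategory, allowing
each Schubert class to be rescaled. A fusion category exists exactly for the
Grassmannians. A fusion supercategory exists exactly for the Grassmannians and
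the Grassmannians of maximal isotropic subspaces. Duality excludes every space
which is not Hermitian symmetric, an irrational structure constant excludes
the two exceptional spaces, and a Clifford algebra excludes the remaining
quadrics.
\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to find all flag varieties whose quantum Schubert calculus is the
decomposition of tensor products in a rigid semisimple category. For a
Grassmannian, Gepner~\cite{Gepner}, Witten~\cite{Witten}, and
Agnihotri~\cite{Agnihotri} identified quantum cohomology with a Verlinde
algebra of type $A$. We prove that no other flag variety of a simple group has
such a description by a fusion category. If odd morphisms are allowed, then
the maximal isotropic Grassmannians are added to the list, and nothing else
is. The powers of 2 in their Pieri-type formulas are then accounted for by
Clifford algebras of endomorphisms.

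The category is not assumed to be braided or to come from a Lie algebra, and
we allow any positive quantum parameters and any positive rescaling of the
Schubert classes. The obstructions are of three kinds. Counting curves of low
degree through a point shows that the Schubert basis has a duality only for
Hermitian symmetric spaces. Duality fixes the scale of each Schubert class, and
for the two exceptional spaces this makes a structure constant equal to
$\sqrt3$. The quadrics pass both tests. They are excluded by an argument with
morphisms, apart from those of low dimension which are already on the list.

Hiller and Boe~\cite{HB} found the Pieri-type formulas for maximal isotropic
Grassmannians, and Sottile~\cite{Sottile} explained their multiplicities by
intersecting quadrics. Pragacz~\cite{Pragacz} showed that these Schubert
classes multiply as Schur $Q$-functions, which are characters of projective
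representations of symmetric groups and of queer Lie
superalgebras~\cite{Sergeev}. See~\cite{Tamvakis} for an account of such
coincidences. The quantum rings were computed by Kresch and
Tamvakis~\cite{KT_LG,KT_OG}, and their spectra by Cheong~\cite{Cheong}.
Chaput, Manivel, and Perrin~\cite{CMP} found a duality on the quantum
cohomology of each Hermitian symmetric space, and
Theorem~\ref{thm:hermitian} is a converse to their result. For existence we
use the free fermion extension of $\widehat{\mathfrak{sl}}_N$ at level
$N$~\cite{KP,KW}. Edie-Michell, Snyder, and Wenzl~\cite{ES,EW} related the
modules over its even part to Hecke--Clifford algebras, and found the simple
objects and the rule for tensoring with the generating object. Our proofs do
not use their results.
\smallskip

Section 1 contains the definitions, the statement of the classification, and
an outline of its proof. In Section 2 we develop the three obstructions. In
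Section 3 we construct the categories and finish the proof.

\section{Quantum cohomology and fusion supercategories}

Let $X=G/P$, where $G$ is a simple complex algebraic group and $P$ is a proper
parabolic subgroup. The Schubert classes $\sigma_u$, of codimension $\ell(u)$,
form a basis of $H^*X$. Let $\sigma_u^\vee$ be the Poincar\'e dual basis and
$\pt$ the class of a point. Giving positive real values to the quantum
parameters, we obtain a commutative $\mathbb R$-algebra $QH_q(X)$ with product
$$
 \sigma_u\cdot\sigma_v\ =\ \sum_{w,d} q^d\,
 \langle\sigma_u,\sigma_v,\sigma_w^\vee\rangle_d\ \sigma_w .
$$
The Gromov--Witten invariants $\langle\,\cdot,\cdot,\cdot\,\rangle_d$ of
Schubert classes are nonnegative integers. Let $\tau(f)$ be the coefficient of
$1$ in $f\in QH_q(X)$. Then
\begin{equation}\label{eq:tau}
 \tau(\sigma_u\sigma_v)\ =\ \sum_d q^d\,\langle\sigma_u,\sigma_v,\pt\rangle_d ,
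\end{equation}
and there is no cancellation in this sum.

In a {\em monoidal supercategory}~\cite{BE}, the spaces of morphisms are
$\mathbb Z/2$-graded and homogeneous morphisms satisfy
$$
 (f\otimes g)(f'\otimes g')\ =\ (-1)^{|g||f'|}\,ff'\otimes gg'.
$$
We call two objects isomorphic if there is an even or an odd isomorphism
between them. Let $\Cl_k$ be the Clifford algebra on $k$ odd anticommuting
generators of square 1. It is a simple superalgebra of dimension $2^k$. An
object $S$ is {\em simple} if $\End(S)$ is $\mathbb C$ or $\Cl_1$, and we set
$\varepsilon(S):=\dim\End(S)$.

A {\em fusion supercategory} ({\em cf.}~\cite{Usher}) is a $\mathbb C$-linear
monoidal supercategory $\cS$ with duals and with $\End(\one)=\mathbb C$, which
is semisimple with finitely many simple objects. Thus each object is a finite
direct sum of simple objects, and there are no nonzero morphisms between
non-isomorphic simple objects. A fusion category is the special case with no
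odd morphisms. The Grothendieck ring $K(\cS)$ has a basis of classes of simple
objects and an inner product $([A],[B]):=\dim\Hom(A,B)$.

We say that $\cS$ {\em categorifies} $X$ if, for some positive values of the
quantum parameters, there is an isomorphism of algebras
$K(\cS)\otimes\mathbb R\simeq QH_q(X)$ sending the simple objects to positive
multiples of the Schubert classes. Write $LG(n)$ for the Grassmannian of
maximal isotropic subspaces of a symplectic space of dimension $2n$, and
$OG(n)$ for that of an orthogonal space of dimension $2n+1$. The latter is
isomorphic to either family of maximal isotropic subspaces in dimension $2n+2$.

\begin{thm}[Classification]\label{thm:main}
Let $X=G/P$ with $G$ simple.
\begin{enumerate}
\item $X$ is categorified by a fusion supercategory if and only if it is
isomorphic to a Grassmannian, to some $LG(n)$, or to some $OG(n)$.
\item $X$ is categorified by a fusion category if and only if it is isomorphic
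to a Grassmannian.
\end{enumerate}
\end{thm}

The Schubert classes $\sigma_\lambda$ of $LG(n)$ are indexed by strict
partitions $\lambda$ with parts at most $n$. Here $|\lambda|$ is the
codimension, and $\ell(\lambda)$ denotes the number of parts. The existence
statement has the following precise form.

\begin{thm}\label{thm:LG}
There is a fusion supercategory $\cS_n$ which categorifies $LG(n)$ at $q=2$.
Its simple objects $S_\lambda$ satisfy
$\sigma_\lambda=2^{\lfloor\ell(\lambda)/2\rfloor}[S_\lambda]$, and $S_\lambda$
has an odd automorphism exactly when $\ell(\lambda)$ is odd.
\end{thm}

\begin{ex}{\rm
The variety $LG(2)$ is the quadric of dimension 3. Its relations
$\sigma_1^2=2\sigma_2$, $\sigma_1\sigma_2=q+\sigma_{21}$, and
$\sigma_{21}^2=q^2$ become
$$
 S_1\otimes S_1\simeq S_2^{\oplus2},\qquad
 S_1\otimes S_2\simeq \one^{\oplus2}\oplus S_{21}^{\oplus2},\qquad
 S_{21}\otimes S_{21}\simeq\one .
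$$
The quadrics of dimensions 4 and 6 are $Gr(2,4)$ and $OG(3)$, so they are also
categorified. The quadric of dimension 5 is not.
}\end{ex}

Suppose that $\cS$ categorifies $X$. If $S_u$ is the simple object belonging
to $\sigma_u$, set $b_u:=[S_u]/\sqrt{\varepsilon(S_u)}$. These form an
orthonormal basis containing $1$.

\begin{lemma}\label{lem:basic}
With these definitions,
\begin{enumerate}
\item For each $u$ there is exactly one index $u^*$ with
$\tau(\sigma_u\sigma_{u^*})\neq0$. Moreover, $\tau(b_ub_{u^*})=1$.
\item Multiplication by $b_{u^*}$ is the transpose of multiplication by $b_u$.
In particular, these operators are normal.
\item The structure constants of the basis $\{b_u\}$ lie in
$\mathbb Q\cup\sqrt2\,\mathbb Q$. They lie in $\mathbb Z$ if $\cS$ is a fusion
category.
\item If $P$ is maximal, these structure constants depend only on $X$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof. }
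Let $S_{u^*}$ be the dual of $S_u$. Statements (1) and (2) follow from
$\Hom(A\otimes S_u,B)\simeq\Hom(A,B\otimes S_{u^*})$ and the commutativity of
$QH_q(X)$. Statement (3) holds because the basis $\{[S_u]\}$ has integral
structure constants.

For (4), a change in the one quantum parameter is absorbed by rescaling the
Schubert classes, so we may fix $q$. Let $\{c_ub_u\}$, with $c_u>0$, be the
basis given by a second categorification. By (1), $c_uc_{u^*}=1$. By (2),
$b_u$ and $b_{u^*}$ have the same nonzero spectral radius, as do $c_ub_u$ and
$c_{u^*}b_{u^*}$. Hence $c_u=c_{u^*}=1$.
\QED

We outline the proof of Theorem~\ref{thm:main}. By
Theorem~\ref{thm:hermitian}, the uniqueness of $u^*$ forces $X$ to be Hermitian
symmetric. Lemma~\ref{lem:exceptional} removes the two exceptional spaces, and
Lemma~\ref{lem:quadric} removes the quadrics of dimension 5 and of dimension at
least 7. Only the varieties of Theorem~\ref{thm:main}~(1) remain. We then prove
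Theorem~\ref{thm:LG} and obtain the category for $OG(n+1)$ from $\cS_n$ by
enlarging its grading. Theorem~\ref{thm:main}~(2) follows from
Lemma~\ref{lem:basic}~(3) and~(4), as $\sqrt2$ is a structure constant for
each of these isotropic Grassmannians that is not a projective space.

\section{Three obstructions}

Let $\Phi^+$ be the positive roots of $G$, let $\Phi_P$ be the roots of the
Levi subgroup of $P$, and set $\Psi:=\Phi^+\setminus\Phi_P$. Write $\alpha_i$
for the simple roots, $\omega_i$ for the fundamental weights, and $\theta$ for
the highest root. Each $\alpha\in\Psi$ gives a curve class $d(\alpha)$, the
image of $\alpha^\vee$ modulo the coroots of $\Phi_P$. Its anticanonical
degree is
$$
 n_\alpha\ =\ \sum_{\gamma\in\Psi}\langle\gamma,\alpha^\vee\rangle .
$$
Index Schubert classes by cosets in $W/W_P$, so that the coset of $w$ has
length $\#\{\gamma\in\Psi\mid w\gamma<0\}$. For $\alpha_i\in\Psi$, the quantum
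Chevalley formula~\cite{FW} is
\begin{equation}\label{eq:chevalley}
 \sigma_{s_i}\cdot\sigma_w\ =\
 \sum_\alpha\langle\omega_i,\alpha^\vee\rangle\,\sigma_{ws_\alpha}\ +\
 \sum_\alpha\langle\omega_i,\alpha^\vee\rangle\,q^{d(\alpha)}\sigma_{ws_\alpha}.
\end{equation}
The sums are over those $\alpha\in\Psi$ for which passing from the coset of
$w$ to that of $ws_\alpha$ changes the length by $1$ and by $1-n_\alpha$,
respectively.

\begin{thm}\label{thm:hermitian}
Suppose that for each $u$ there is exactly one $v$ with
$\tau(\sigma_u\sigma_v)\neq0$. Then $X$ is isomorphic to a Grassmannian,
$LG(n)$, $OG(n)$, a quadric, $E_6/P_1$, or $E_7/P_7$.
\end{thm}

\noindent{\bf Proof. }
Fix $\alpha_i\in\Psi$. We find two Schubert classes that pair nontrivially
with $\sigma_{s_i}$.

For $\gamma\in\Phi^+$ different from $\theta$, the number
$\langle\gamma,\theta^\vee\rangle$ is 0 or 1, and it is 1 exactly when
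$s_\theta\gamma<0$. Since $\theta\in\Psi$, the coset of $s_\theta$ has length
$n_\theta-1$. The term $\alpha=\theta$ in~(\ref{eq:chevalley}) now shows that
$\tau(\sigma_{s_i}\sigma_{s_\theta})\neq0$.

The curves of class $d(\alpha_i)$ are lines. As $X$ is homogeneous, those
through a fixed point form a family of dimension $n_{\alpha_i}-2$. They sweep
out a cone $Z$ of dimension $n_{\alpha_i}-1$, and
$$
 \langle\sigma_{s_i},\sigma_v,\pt\rangle_{d(\alpha_i)}\ =\ \int_Z\sigma_v .
$$
By~(\ref{eq:tau}), $\tau(\sigma_{s_i}\sigma_v)\neq0$ for some $v$ of length
$n_{\alpha_i}-1$.

The hypothesis gives $n_\theta=n_{\alpha_i}$. Since $d(\theta)-d(\alpha_i)$ is
effective and $X$ is Fano, $d(\theta)=d(\alpha_i)$. Every simple coroot occurs
in $\theta^\vee$, so $P=P_i$ is maximal and
$\langle\omega_i,\theta^\vee\rangle=1$. In Bourbaki's numbering this leaves
all nodes of $A_n$ and $C_n$, the end nodes of $B_n$ and $D_n$, and
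$$
 E_6/P_1\simeq E_6/P_6,\qquad E_7/P_7,\qquad F_4/P_4,\qquad G_2/P_1 .
$$
Now $G_2/P_1$ is a quadric and $C_n/P_1$ is a projective space. It remains to
exclude $F_4/P_4$, and $C_n/P_k$ for $1<k<n$.\smallskip

The variety $F_4/P_4$ has index 11 and Poincar\'e polynomial
$$
 (1+t+\cdots+t^{11})(1+t^4).
$$
Thus $QH_q$ is graded by $\mathbb Z/11$, with three Schubert classes in degree
4 and two in degree $-4$. This is impossible, as the hypothesis gives an
involution $u\mapsto v$ which reverses degrees.\smallskip

Let $X$ be the variety of isotropic $k$-planes in a symplectic space $V$ of
dimension $2n$, with $1<k<n$. The Chern classes $c_p$ of its tautological
quotient bundle are Schubert classes for $1\leq p\leq 2n-k$~\cite{BKT}. The
lines through a point $U\in X$ form the variety
$$
 L\ =\ \{(A,B)\mid A\subset U\subset B\subset A^\perp,\
 \dim A=k-1,\ \dim B=k+1\},
$$
of dimension $r:=2n-k-1$. The map $L\to\mathbb P(V/U)$ is birational, since
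$A=U\cap B^\perp$ unless $B$ is isotropic. Let $h$ be the pullback of the
hyperplane class. Integrating $c_p$ over the fibres of the universal line
gives $c_{p-1}(V/B)=h^{p-1}$.

The symplectic form is a section of $(B/U)^*\otimes(U/A)^*$, and its zero
scheme is the divisor $D$ where $B$ is isotropic. Hence $h=[D]+[H]$, where $H$
is the divisor on which $A$ contains a fixed nonzero vector of $U$. Both
divisors are nonempty as $1<k<n$. Let $Z_D$ and $Z_H$ be the $r$-dimensional
cones swept out by their lines. Then
$$
 \langle c_2,\sigma_v,\pt\rangle_1\ =\ \int_{Z_D}\sigma_v+\int_{Z_H}\sigma_v .
$$
For $\sigma_v=c_r$ this is $\int_Lh^r=1$. However,
$\int_{Z_D}c_r=\int_Dh^{r-1}=0$, because $D$ maps to $\mathbb P(U^\perp/U)$,
which has dimension $r-k<r-1$. Thus a second Schubert class has positive
integral over $Z_D$. Two Schubert classes pair nontrivially with $c_2$,
contrary to the hypothesis.
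\QED

\begin{lemma}\label{lem:exceptional}
No fusion supercategory categorifies $E_6/P_1$ or $E_7/P_7$.
\end{lemma}

\noindent{\bf Proof. }
Set $\alpha_0:=-\theta$ and $a_0:=1$, and write $\theta=\sum_{i>0}a_i\alpha_i$,
so that $\sum_{i\geq0}a_i\alpha_i=0$. Index the Schubert classes by the weights
$\mu$ of the minuscule representation. Draw an arrow $\mu\to\mu-\alpha_i$ of
type $i\geq0$ whenever $\langle\mu,\alpha_i^\vee\rangle=1$. In this
case~(\ref{eq:chevalley}) says that multiplication by the hyperplane class is
the sum over these arrows, with coefficient $q$ for type 0 and coefficient 1
otherwise~\cite{CMP}.

Call a weighting of the arrows {\em balanced} if the incoming and outgoing
weights have the same sum at each vertex. Giving weight $a_i$ to the arrows of
type $i$ is balanced, since $\sum_i a_i\langle\mu,\alpha_i^\vee\rangle=0$.
(This is the normality of Kostant's cyclic element~\cite{Kostant}.)

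Suppose there is a categorification. Write $b_\mu=c_\mu\sigma_\mu$, and let
$b$, equal to $c$ times the hyperplane class, be the basis element of
codimension 1. The squares of the matrix entries of $b$ give the arrow
$\mu\to\nu$ of type $i$ the weight
$$
 m_{\mu\nu}\ =\ c^2q^{2\delta_{i0}}(c_\mu/c_\nu)^2 .
$$
This weighting is balanced because $b$ is normal. The $\alpha_i$ are affinely
independent, so there are $t>0$ and a linear form $\xi$ with
$c^2q^{2\delta_{i0}}=ta_ie^{\xi(\alpha_i)}$ for all $i\geq0$. Set
$\varphi(\mu):=\xi(\mu)+2\log c_\mu$ and
$x_{\mu\nu}:=\varphi(\mu)-\varphi(\nu)$. Then $m_{\mu\nu}=ta_ie^{x_{\mu\nu}}$.
Any balanced weighting has zero pairing with $(x_{\mu\nu})$, and so
$$
 \sum_{\mu\to\nu} ta_i\,(e^{x_{\mu\nu}}-1)\,x_{\mu\nu}\ =\ 0 .
$$
Each term is nonnegative. Hence every $x_{\mu\nu}$ is zero and
$m_{\mu\nu}=ta_i$.

The arrow leaving the unit has weight 1, as $b\cdot1=b$. Its type is the
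minuscule node, where $a_i=1$. Thus $t=1$. Arrows of every type occur, so each
$\sqrt{a_i}$ is a structure constant. For $E_6$ and $E_7$ some $a_i$ equals 3,
which contradicts Lemma~\ref{lem:basic}~(3).
\QED

For the quadrics we use some facts about finite-dimensional
superalgebras~\cite{Wall}. If $A$ contains a Clifford algebra $C$ as a unital
subsuperalgebra, then $A\simeq C\otimes B$, where $B$ is the supercommutant of
$C$. If $A$ is simple, so is $B$. The simple superalgebra of dimension 2 is
$\Cl_1$, and the only simple superalgebra of dimension 4 with nonzero odd part
is $\End(\mathbb C^{1|1})$. Note also that a nonzero object of $\cS$ is
isotypic exactly when its endomorphism superalgebra is simple.

\begin{lemma}\label{lem:quadric}
No fusion supercategory categorifies a quadric of dimension $m$, if $m=5$ or
$m\geq7$.
\end{lemma}

\noindent{\bf Proof. }
Let $h$ be the hyperplane class and $l$ the class of a line.
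By~(\ref{eq:chevalley}),
$$
 h^{m-1}=2l,\qquad h\cdot l=q+\pt,\qquad h\cdot\pt=qh ,
$$
and hence $\pt^2=q^2$. Our assumption on $m$ ensures that $h^2$ and $h^3$ are
multiples of Schubert classes, while $h^m$ is not.

Suppose there is a categorification. Let $S$ and $T$ be the simple objects
belonging to $h$ and $\pt$, let $b$ and $g$ be their normalized classes, and
let $b^*$ be that of the dual $S^*$. By Lemma~\ref{lem:basic}~(1), $g=\pt/q$
and $bb^*=1+g$. Since $[S][S^*]=\varepsilon(S)(1+g)$ has integral
multiplicities, $\varepsilon(T)=1$. Therefore
$$
 T\otimes T\simeq\one,\qquad T\otimes S\ \simeq\ S\ \simeq\ S\otimes T .
$$
Furthermore,
$$
 \dim\End(S^{\otimes j})\ =\ \varepsilon(S)^j\,\tau\bigl((1+g)^j\bigr)
 \ =\ \varepsilon(S)^j\,2^{j-1}.
$$
The algebra $\End(S)^{\otimes j}$ is $\mathbb C$ or $\Cl_j$. Let $B_j$ be its
supercommutant in $\End(S^{\otimes j})$, so that $\dim B_j=2^{j-1}$. We know
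that $B_2$ and $B_3$ are simple and that $B_m$ is not. We will show that every
$B_j$ is a Clifford algebra.\smallskip

Choose homogeneous isomorphisms $\lambda\colon T\otimes S\to S$ and
$\rho\colon S\otimes T\to S$. If $S$ has an odd automorphism $c$ with $c^2=1$,
then $\lambda(1\otimes c)\lambda^{-1}=\pm c$. Replacing $\lambda$ by $c\lambda$
changes its parity but not this sign, so we may assume that
$\lambda(1\otimes c)=(-1)^{|\lambda|}c\lambda$. Normalize $\rho$ in the same
way. Then
$$
 y\ :=\ (\rho\otimes1)(1\otimes\lambda^{-1})
$$
is a homogeneous invertible element of $B_2\simeq\Cl_1$.

It is not a scalar. Indeed, under the isomorphism
$\End(S\otimes S)\simeq\Hom(S^*\otimes S,S\otimes S^*)$, the identity becomes a
map factoring through $\one$, while $y$ becomes a map factoring through $T$.
Thus $y$ is odd, and we may scale it so that $y^2=1$. Let $y_i\in B_j$ be $y$
acting on the factors $i$ and $i+1$. By the sign rule, $y_i$ and $y_k$
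anticommute when $|i-k|>1$.

Up to scalars, both $y_1y_2$ and $y_2y_1$ have the form
$$
 (\rho\otimes1\otimes1)\,(1\otimes f\otimes1)\,(1\otimes1\otimes\lambda^{-1}),
 \qquad f\colon S\otimes T\longrightarrow T\otimes S .
$$
For the first, $f=\lambda^{-1}\rho$, and for the second,
$f=(1\otimes\rho)(\lambda^{-1}\otimes1)$. These are isomorphisms of the same
parity between simple objects, so they are proportional. As $y_1^2=1$, we
conclude that $y_1y_2=\pm y_2y_1$.

Suppose that $y_1$ and $y_2$ commute. Commuting invertible odd elements of
$B_3\simeq\End(\mathbb C^{1|1})$ are proportional, so $y_2=\pm y_1$. Tensoring
with $S$ on either side gives $y_3=\pm y_2=\pm y_1$ in $B_4$. This is
impossible, since $y_1$ and $y_3$ anticommute.

Hence $y_1,\ldots,y_{j-1}$ anticommute in pairs. They define a homomorphism
$\Cl_{j-1}\to B_j$, which is injective as $\Cl_{j-1}$ is simple, and thus
bijective by dimension. Taking $j=m$ gives a contradiction.
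\QED

\section{The maximal isotropic Grassmannians}

Fix $n\geq1$ and set $N:=n+1$. Let $e_i$ be the elementary symmetric
polynomials in $x_1,\ldots,x_N$, with $e_i=0$ unless $0\leq i\leq N$. Define
$$
 \widetilde Q_{a,b}\ :=\ e_ae_b+2\sum_{k\geq1}(-1)^ke_{a+k}e_{b-k}.
$$
For a strict partition $\lambda$, let $\widetilde Q_\lambda$ be the Pfaffian of
$(\widetilde Q_{\lambda_i,\lambda_j})_{i<j}$, where a part 0 is appended if
$\ell(\lambda)$ is odd. Set
$$
 R\ :=\ \mathbb R[e_1,\ldots,e_N]\big/
 \bigl(e_i(x_1^2,\ldots,x_N^2)\mid 0<i<N\bigr).
$$
If $\lambda_1\leq n$, let $\lambda^*$ have parts $N-\lambda_i$, and let
$\lambda^c$ have the parts in $\{1,\ldots,n\}$ that are missing from $\lambda$.
We use these results of Kresch and Tamvakis~\cite{KT_LG,KT_OG}.
\begin{enumerate}
\item[(a)] $R$ is the quantum cohomology ring of $LG(n)$, with $q=2e_N$ and
$\sigma_\lambda=\widetilde Q_\lambda$ for $\lambda_1\leq n$. Moreover,
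$\sigma_\lambda^\vee=\sigma_{\lambda^c}$ and
$\pt\cdot\sigma_\lambda=q^{\ell(\lambda)}\sigma_{(\lambda^*)^c}$.
\item[(b)] $R$ is also the quantum cohomology ring of $OG(N)$, with
$q=e_N^2/4$. The Schubert classes are $2^{-\ell(\lambda)}\widetilde Q_\lambda$
for $\lambda_1\leq N$, and $\widetilde Q_{(N,\mu)}=e_N\widetilde Q_\mu$.
\end{enumerate}

Now set $e_N=1$, that is, $q=2$ in (a). Symmetric polynomials become class
functions on $SU(N)$. Let $\Xi$ be the set of conjugacy classes $t$ in $SU(N)$
for which $t^2$ has characteristic polynomial $z^N+(-1)^N$. The relations of
$R$ vanish on $\Xi$, and $\#\Xi=2^n$. Hence $QH_2(LG(n))\otimes\mathbb C$ is
the algebra of all functions on $\Xi$. Let $\Delta:=\prod_{i<j}(x_i-x_j)$.
The next lemma is a form of the orthogonality relations of~\cite{Cheong,CMP}.

\begin{lemma}\label{lem:orthogonal}
We have
$\tau(\sigma_\lambda\overline{\sigma_\mu})=2^{\ell(\lambda)}\delta_{\lambda\mu}$.
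There is a constant $\kappa$ such that
$\tau(f)=\kappa\sum_{t\in\Xi}|\Delta(t)|\,f(t)$ for all $f$.
\end{lemma}

\noindent{\bf Proof. }
On $SU(N)$ we have $\overline{e_i}=e_{N-i}$, so the conjugate of
$\widetilde Q_{a,b}$ is $\widetilde Q_{N-b,N-a}$. The signs in a Pfaffian are
unchanged when the order of the indices is reversed. Thus
$\overline{\sigma_\lambda}=\sigma_{\lambda^*}$ when $\ell(\lambda)$ is even.
When it is odd, the same follows from the expansion
$\widetilde Q_\lambda=\sum_i(-1)^{i-1}e_{\lambda_i}
\widetilde Q_{\lambda\setminus\lambda_i}$.
By~(\ref{eq:tau}), $\tau(\sigma_\lambda\sigma_{\mu^*})$ is the coefficient of
$\sigma_{(\mu^*)^c}$ in $\pt\cdot\sigma_\lambda$. This proves the first
statement.

It follows that $\tau(f)=\sum_t w(t)f(t)$ with all $w(t)>0$. Let $\int f$ be
the coefficient of $\pt$ in $f$. By (a), $\tau(f)=\int\pt\cdot f$. Up to a
scalar, $\int$ is the only $\mathbb R[e_N]$-linear map $R\to\mathbb R[e_N]$ of
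degree $-\binom N2$. It is therefore proportional to the Grothendieck residue
of the complete intersection $R$. The Jacobian of the relations with respect to
$e_1,\ldots,e_n$ is a constant multiple of
$$
 \prod_{i<j}(x_i+x_j)\ =\ \Delta(x_1^2,\ldots,x_N^2)/\Delta(x_1,\ldots,x_N).
$$
Thus $w(t)$ is proportional to $\pt(t)\,\Delta(t)/\Delta(t^2)$. Both
$|\Delta(t^2)|$ and $|\pt(t)|$ are constant on $\Xi$, the latter because
$\pt^2=2^n$. Taking absolute values completes the proof.
\QED

Let $\cC$ be the category of integrable highest weight modules, and their
finite sums, for $\widehat{\mathfrak{sl}}_N$ at level $N$. It is a modular
tensor category whose fusion rules are given by the Verlinde
formula~\cite{Huang}. Its simple objects $V_\mu$ are indexed by the dominant
weights $\mu$ of level at most $N$. Let $\chi_\mu$ be the corresponding
character of $SU(N)$, let $\rho$ now denote the half-sum of the positive roots,
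and set
$$
 t_\mu\ :=\ \exp\bigl(2\pi i(\mu+\rho)/2N\bigr).
$$
The map $[V_\mu]\mapsto\chi_\mu$ identifies $K(\cC)$ with the restriction of
$\mathbb Z[e_1,\ldots,e_n]$ to the points $t_\nu$. Write $\chi_V$ for the
function of an object $V$. Under the modular inversion, the normalized
characters of the $V_\mu$ transform by the symmetric matrix
\begin{equation}\label{eq:S}
 s_{\mu\nu}\ =\ \kappa'\,|\Delta(t_\nu)|\ \overline{\chi_\mu(t_\nu)},
\end{equation}
for a constant $\kappa'>0$~\cite[Ch.~13]{Kac}. Note that
$t_\rho=\exp(2\pi i\rho/N)$ has characteristic polynomial $z^N+(-1)^N$.

Let $F$ be the vertex superalgebra of free fermions on the quadratic space
$\mathfrak{sl}_N$. It is simple, and is a conformal extension of the simple
affine vertex algebra at level $N$~\cite{KP,KW}. Its decomposition is
known~\cite{KW}, and we recall the argument in the form we need. Let $\Lambda$
be the set of $\mu$ with $t_\mu\in\Xi$.

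\begin{lemma}\label{lem:fermions}
The map $\mu\mapsto t_\mu$ is a bijection $\Lambda\to\Xi$, and
\begin{enumerate}
\item $F=\bigoplus_{\mu\in\Lambda}V_\mu$. The multiplicity of any $V_\mu$ in the
even part of $F$, minus that in the odd part, is $\chi_\mu(t_\rho)$.
\item $\sum_{\nu\in\Lambda}s_{\mu\nu}$ is $1$ if $\mu\in\Lambda$, and is $0$
otherwise.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof. }
Let $M$ be the root lattice. Write a conjugacy class as $t=\exp(2\pi i\xi)$,
with $\xi$ in the closed fundamental alcove. Then $t^2$ is conjugate to
$t_\rho$ exactly when $2N\xi\in W\rho+NM$. In that case $t$ is regular, so
$2N\xi=\mu+\rho$ for a unique $\mu$ of level at most $N$. This gives the
bijection, and shows that $\mu\in\Lambda$ exactly when $\mu+\rho\in W\rho+NM$.

With $p$ recording conformal weight, the denominator identity reads
\begin{eqnarray*}
 A(p)&:=&e^\rho\prod_{\alpha>0}(1-e^{-\alpha})
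 \prod_{k\geq1}\Bigl((1-p^k)^n\prod_\alpha(1-p^ke^\alpha)\Bigr)\\
 &=&\sum_{w\in W,\ \gamma\in M}\operatorname{sgn}(w)\,e^{w\rho+N\gamma}\,
 p^{(|w\rho+N\gamma|^2-|\rho|^2)/2N}.
\end{eqnarray*}
The fermions have modes of weight $\frac12,\frac32,\ldots$, so the
supercharacter of $F$ is $A(p^{1/2})/A(p)$. Compare this with the Weyl--Kac
formula at level $N$. The even minus the odd multiplicity of $V_\mu$ is
$\operatorname{sgn}(w)$ if $\mu+\rho\in w\rho+NM$, and is 0 if there is no such
$w$. Weyl's character formula gives the same value for $\chi_\mu(t_\rho)$,
since $W\rho+NM$ is the only orbit of $W\ltimes NM$ on weights with trivial
stabilizer. The parity of a vector of $F$ is twice its conformal weight modulo
2. Hence all copies of $V_\mu$ have the same parity, and (1) follows.

The normalized character of $F$ is the product of Jacobi theta functions
$$
 \bigl(\vartheta_3(0)/\eta\bigr)^{n/2}\prod_{\alpha>0}\vartheta_3(\alpha)/\eta ,
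$$
which is fixed by the modular inversion. As the characters of the $V_\mu$ are
linearly independent, this is (2).
\QED

Let $\mathrm{sVec}$ be the category of finite-dimensional super vector spaces,
with the ribbon structure in which the odd line $\Pi$ has dimension 1 and twist
$-1$. Then $F$ is a commutative algebra in
$\cC\boxtimes\mathrm{sVec}$~\cite{CKM}. It has trivial twist and positive
dimension, it contains the unit once, and its pairing is nondegenerate since
$F$ is simple. By~\cite{KO}, the modules over such an algebra form a rigid
semisimple monoidal category. The functor $V\mapsto F\otimes V$ is monoidal and
left adjoint to restriction, and every module is a summand of some $F\otimes V$.

Define odd morphisms $A\to B$ to be module maps $A\to\Pi B$. Since $\Pi$ is
central with self-braiding $-1$, this makes the $F$-modules into a monoidal
supercategory~\cite{BE}. It is a fusion supercategory, and we call it $\cS_n$.

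\begin{lemma}\label{lem:hom}
For $V,V'\in\cC$, the space $\Hom_{\cS_n}(F\otimes V,F\otimes V')$ has
dimension $\tau(\overline{\chi_V}\,\chi_{V'})$. Its even dimension minus its
odd dimension is $\chi_V(t_\rho)\overline{\chi_{V'}(t_\rho)}$.
\end{lemma}

\noindent{\bf Proof. }
By adjunction, this space is $\Hom_\cC(V\otimes V'^*,F)$, graded by the parity
of $F$. Write $[V\otimes V'^*]=\sum a_\mu[V_\mu]$. The second statement is now
immediate from Lemma~\ref{lem:fermions}~(1). By Lemma~\ref{lem:fermions}~(2)
and~(\ref{eq:S}), the dimension is
$$
 \sum_{\mu\in\Lambda}a_\mu\ =\ \sum_\mu\sum_{\nu\in\Lambda}a_\mu s_{\mu\nu}
 \ =\ \kappa'\sum_{t\in\Xi}|\Delta(t)|\ \overline{\chi_V(t)}\,\chi_{V'}(t).
$$
Taking $V=V'=\one$ shows that $\kappa'$ is the constant $\kappa$ of
Lemma~\ref{lem:orthogonal}.
\QED

\noindent{\bf Proof of Theorem~\ref{thm:LG}. }
Induction gives a ring homomorphism
$\mathbb R[e_1,\ldots,e_n]\to K(\cS_n)\otimes\mathbb R$. The inner product on
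the target is positive definite. By Lemmas~\ref{lem:orthogonal}
and~\ref{lem:hom}, the kernel consists of the polynomials vanishing on $\Xi$.
Thus $QH_2(LG(n))$ is a subalgebra of $K(\cS_n)\otimes\mathbb R$, in which
\begin{equation}\label{eq:norm}
 (\sigma_\lambda,\sigma_\mu)\ =\ 2^{\ell(\lambda)}\delta_{\lambda\mu}.
\end{equation}

For $1\leq k\leq n$, the object $E_k:=F\otimes V_{\omega_k}$ has class
$\sigma_k=e_k$. Since $e_k(t_\rho)=0$, Lemma~\ref{lem:hom} shows that the
semisimple superalgebra $\End(E_k)$ has dimension $1|1$. Hence it is $\Cl_1$.
Consequently $\Cl_{\ell(\lambda)}$ acts on
$$
 E_\lambda\ :=\ E_{\lambda_1}\otimes\cdots\otimes E_{\lambda_{\ell(\lambda)}}.
$$

Write $\mu\prec\lambda$ if $|\mu|<|\lambda|$, or if $|\mu|=|\lambda|$ and $\mu$
is lexicographically greater than $\lambda$. Then
\begin{equation}\label{eq:triangular}
 [E_\lambda]\ =\ \sigma_\lambda\ +\ \sum_{\mu\prec\lambda}k_\mu\sigma_\mu
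\end{equation}
for some integers $k_\mu$. For the classical terms this is the triangularity of
products of one-row Schur $Q$-functions~\cite[III.8]{Macdonald}, and the quantum
terms have $|\mu|<|\lambda|$.

Suppose inductively that for each $\mu\prec\lambda$ the class $\sigma_\mu$ is a
positive multiple of the class of a simple object $S_\mu$. Write
$E_\lambda=E'\oplus E''$, where $E''$ is the sum of the $S_\mu$-isotypic
components for $\mu\prec\lambda$. Then $[E'']$ is the orthogonal projection of
$[E_\lambda]$ to the span of these $\sigma_\mu$. By~(\ref{eq:norm})
and~(\ref{eq:triangular}), $[E']=\sigma_\lambda$.

Every endomorphism of $E_\lambda$ preserves $E'$, so we obtain a unital
homomorphism $\Cl_{\ell(\lambda)}\to\End(E')$. Its source is simple, and
by~(\ref{eq:norm}) both sides have dimension $2^{\ell(\lambda)}$. It is
therefore an isomorphism. It follows that $E'$ is a sum of
$2^{\lfloor\ell(\lambda)/2\rfloor}$ copies of one simple object $S_\lambda$,
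which has an odd automorphism exactly when $\ell(\lambda)$ is odd.

Finally, any simple object is a summand of an induced object, whose class lies
in the span of the $\sigma_\lambda$. It is thus one of the $S_\lambda$.
\QED

\noindent{\bf Proof of Theorem~\ref{thm:main}. }
The necessity in (1) was shown in Section 2, and Theorem~\ref{thm:LG} treats
$LG(n)$.

For $OG(N)$ with $N\geq2$, take $q=1/4$ in (b). Then $e_N^2=1$, and the
Schubert classes are positive multiples of the $e_N^j\widetilde Q_\lambda$, for
$j\in\{0,1\}$ and $\lambda_1\leq n$. Let $\mathrm{Vec}_{\mathbb Z/2N}$ be the
category of vector spaces graded by $\mathbb Z/2N$. In
$\cS_n\boxtimes\mathrm{Vec}_{\mathbb Z/2N}$, consider the sums of the objects
$S_\lambda\boxtimes(|\lambda|+jN)$. As $R$ is graded and $e_N$ has degree $N$,
these form a fusion supercategory, and
$$
 [S_\lambda\boxtimes(|\lambda|+jN)]\ \longmapsto\
 2^{-\lfloor\ell(\lambda)/2\rfloor}\,e_N^j\,\widetilde Q_\lambda
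$$
shows that it categorifies $OG(N)$. The remaining variety $OG(1)$ is
$\mathbb P^1$.

For $Gr(k,m)$, start with the fusion category of $\widehat{\mathfrak{sl}}_k$ at
level $m-k$, which is trivial if $k=1$. Enlarge its $\mathbb Z/k$-grading to a
$\mathbb Z$-grading in the same manner. By~\cite{Gepner,Witten,Agnihotri}, the
resulting Grothendieck ring is $QH^*(Gr(k,m))[q^{-1}]$, with simple objects
$q^d\sigma_\lambda$. Let $J$ be the invertible object of class $q$, which has
degree $m$. Multiply its braiding with objects of degree $j$ by $z^j$, choosing
$z$ so that the self-braiding of $J$ is trivial. We may then form the monoidal
category with the same objects and with morphisms
$\bigoplus_{d\in\mathbb Z}\Hom(A,B\otimes J^d)$. Since the powers of $J$ permute
the simple objects freely, this is a fusion category. It categorifies $Gr(k,m)$
at $q=1$.

It remains to see that no fusion category categorifies $LG(n)$ or $OG(n+1)$
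when $n\geq2$, the smaller cases being projective spaces. In the
supercategories just constructed, $\varepsilon(S_1)=\varepsilon(S_2)=2$ and
$S_1\otimes S_1\simeq S_2^{\oplus2}$. Hence $b_1^2=\sqrt2\,b_2$. By
Lemma~\ref{lem:basic}~(4) this holds in every categorification, and
Lemma~\ref{lem:basic}~(3) rules out a fusion category.
\QED

\noindent{\bf Remarks. }
\begin{enumerate}
\item
Theorem~\ref{thm:main} also settles the case of semisimple $G$. A product of
flag varieties is categorified exactly when each factor is, since the Schubert
classes of a factor span a subalgebra closed under $u\mapsto u^*$.

\item
The arguments of Section 2 apply without change to supercategories over any
algebraically closed field of characteristic other than 2. Over a field which
is not algebraically closed, a simple object may have an endomorphism algebra
of dimension 3, and the proof of Lemma~\ref{lem:exceptional} does not apply.
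We do not know what happens there.

\item
We have not found a Littlewood--Richardson rule for the other isotropic flag
varieties, comparable to the recent rules in type $A$~\cite{HY,Lam}.
Theorem~\ref{thm:main} shows that their quantum products are not the fusion
rules of any fusion supercategory. It does not exclude categories without duals
or without semisimplicity, such as the one containing the
Kra\'skiewicz--Pragacz modules used in~\cite{Watanabe,Lam}.
\end{enumerate}

\end{document}
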